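# Stable and Unstable Monopoles in $U(1)$ Chern-Simons-Matter Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stability of the spherical large $N$ saddle for a monopole operator of charge $q$ in scalar QED$_3$ with $N$ flavors and Chern-Simons level $k$. For $\kappa=k/N\neq0$, we show that this saddle is a local minimum of the energy for every $q$ if and only if $|\kappa|\ge\pi/8$. For $0<|\kappa|\le\pi/8-3/(2\sqrt{|q|})$ it has a negative mode, so the lowest scaling dimension lies below the known large $N$ formula by an amount of order $N$. The same happens in $\mathcal N=1$ SQED$_3$ for every $|\kappa|>1/2$ once $|q|\ge144\kappa^2$. The derivation is analytic and uses backgrounds in which the lowest Landau level stays exactly degenerate.

## 1 Introduction

Magnetic flux is conserved in a three-dimensional $U(1)$ gauge theory. A local operator that creates flux $4\pi q$, with $q\in\mathbb Z/2$, is called a monopole operator. At a conformal fixed point, the dimensions of these operators are the energies of states on a unit $S^2$ carrying that flux [1].

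Chester, Iliesiu, Mezei and Pufu [2] computed these energies at large $N$ and fixed $\kappa=k/N$, extending results at $k=0$ [1,3,4]. They expanded about a rotationally invariant saddle and took its energy $N\Delta_q^{(0)}$ to be the lowest dimension $\Delta_q$ at leading order. The order $N^0$ correction in scalar QED$_3$ was computed in [5,6].

Chester and Dupuis [7] recently corrected a sign in [5,6], extended the calculation to fermionic QED$_3$, and found the Hamiltonian that splits the degenerate monopoles. They also found that the fermionic spherical saddle is unstable when an excited Landau level is partly filled. In scalar QED$_3$ the dressing always occupies the lowest level, and the spherical saddle has continued to be regarded as stable [7,8]. The evidence comes from numerical evaluation at particular $q$ and $\kappa$.

In this paper we determine for which $\kappa\ne0$ it is stable at all charges. In scalar QED$_3$ we find

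$$|\kappa|\ge\frac\pi8:\qquad\text{the spherical saddle is stable for every }q\neq0, \tag{1.1}$$

$$0<|\kappa|\le\frac\pi8-\frac{3}{2\sqrt{|q|}}:\qquad\text{it is unstable, and }\lim_{N\to\infty}\frac{\Delta_q}{N}<\Delta_q^{(0)}. \tag{1.2}$$

The threshold $\pi/8$ is therefore sharp. In $\mathcal N=1$ SQED$_3$ we find

$$|\kappa|>\frac12,\quad |q|\ge144\kappa^2:\qquad\text{it is unstable, and }\lim_{N\to\infty}\frac{\Delta_q}{N}<\Delta_q^{(0)}. \tag{1.3}$$

These are statements about the leading order in $1/N$. Stable means that the energy has a positive second variation in every angular momentum channel. We do not prove global minimality.

The threshold has a simple origin. A scalar in the lowest Landau level has a magnetic moment, and photon exchange between these moments is attractive. Exchange of the Hubbard-Stratonovich field is repulsive. At large momentum $p$, the two give an interaction between modulations of $|\phi|^2$ proportional to

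$$8p-\frac{16p}{1+64\kappa^2/\pi^2},$$

which changes sign at $|\kappa|=\pi/8$. Dumitrescu and Maldacena [9] identified attraction between magnetic moments as the cause of an instability for fermions in excited levels, at weak Maxwell coupling. The estimate above only motivates our result. The derivation requires bounds valid at all momenta on the sphere.

Section 2 reduces stability to the sign of one discriminant and derives (1.1)–(1.3). Section 3 discusses energy splitting and the corrected dimension at small $\kappa$, and Section 4 lists open problems. The appendices contain the analysis of the saddle point equation, the derivation of the kernels, and the proofs of the bounds.

## 2 The energy on $S^2\times\mathbb R$

### 2.1 General strategy

Charge conjugation and parity allow us to take $q,\kappa>0$. Let $B(x)$ be the magnetic field, with $\int B=4\pi q$, and let $\rho$ be the matter charge density per flavor. In scalar QED$_3$, the Gauss law and the Hubbard-Stratonovich field impose

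$$\rho=\frac{\kappa B}{2\pi},\qquad\langle|\phi|^2\rangle=0, \tag{2.1}$$

where $|\phi|^2$ is renormalized at the critical point. Flavor singlets do not fluctuate at $N=\infty$. The energy per flavor is therefore the expectation value of

$$H_B=\int\Big(|\pi|^2+|\nabla_A\phi|^2+\tfrac14|\phi|^2\Big)$$

in a state obeying (2.1).

We impose (2.1) with multipliers $\alpha(x)$ and $\mu(x)$. The constant part of $\alpha$ is, up to a sign, the holonomy of [2]. Let $E_{\rm vac}$ be the zero-point energy of $H_B+\int(\mu|\phi|^2-\alpha\rho)$, and let $\mathsf H$ be its one-particle Hamiltonian in the lowest band, which has $d=2q+1$ modes.

The quanta that dress the monopole have a flavor-averaged $d\times d$ density matrix $f\ge0$. Any such $f$ can be realized by coherent states in $d$ of the flavors. The resulting energy per flavor is

$$E(B,f)=\max_{\mu,\alpha}\Big[E_{\rm vac}+{\rm tr}(f\mathsf H)+\frac\kappa{2\pi}\int\alpha B\Big]. \tag{2.2}$$

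Near the spherical saddle the stationary point is a nondegenerate maximum. This follows from second-order perturbation theory, since $\mu$ and $\alpha$ enter the Hamiltonian linearly and their interband matrix elements raise the system across a gap. Each $E(B,f)$ is the energy of a state obeying (2.1), so it bounds $\lim\Delta_q/N$ from above.

### 2.2 Scalar QED$_3$

#### 2.2.1 Leading order

The saddle of [2] has

$$B=q,\qquad \alpha=\lambda,\qquad \mu=\lambda^2-q-\tfrac14,\qquad f=\xi\mathbf 1,\qquad \xi=2q\kappa/d,$$

where $\lambda$ is the energy of the lowest mode. Define

$$Q=q+\tfrac12,\qquad p_n=n(n+2Q),\qquad\epsilon_n=\sqrt{p_n+\lambda^2}.$$

The modes have energies $\epsilon_n$ and degeneracies $2(n+Q)$, for $n\ge0$. With zeta function regularization, the energy and the saddle point equation are

$$\Delta_q^{(0)}=\sum_n2(n+Q)\epsilon_n+2q\kappa\lambda,\qquad
\Phi(\lambda)\equiv\frac1{4\pi}\Big[\sum_n\Big(\frac{n+Q}{\epsilon_n}-1\Big)-q\Big]=-\frac{q\kappa}{4\pi\lambda}. \tag{2.3}$$

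Here $\Phi$ is the vacuum contribution to $\langle|\phi|^2\rangle$. Let $\lambda_1=\sqrt{q+1/4}$ be the value of $\lambda$ at $\mu=0$. Appendix A shows that

$$\lambda^2\ge\tfrac14+(\tfrac12+\kappa)q\ \ (\kappa\le\tfrac12),\qquad
\lambda\ge\lambda_1\ \ (\kappa\ge\tfrac12),\qquad
\lambda<\lambda_1\ \ (\kappa\le\tfrac\pi8). \tag{2.4}$$

#### 2.2.2 Fluctuations

Write $\mathcal P=-\nabla_A^2-B=\mathcal D^\dagger\mathcal D$, where $\mathcal D$ is the covariant Cauchy-Riemann operator. For every profile $B$, the operator $\mathcal P$ has exactly $d$ zero modes. This is the Aharonov-Casher theorem [10] on the sphere. Consider backgrounds with

$$\mu=\alpha^2-B-\tfrac14. \tag{2.5}$$

On them, $H_B+\int(\mu|\phi|^2-\alpha\rho)$ is a sum of two squares, as for self-dual Chern-Simons vortices [11]. The equation for a mode of energy $E$ is $(E+\alpha)^2\phi=(\mathcal P+\alpha^2)\phi$, and every zero mode of $\mathcal P$ solves it with $E=0$. Hence $\mathsf H=0$ exactly, and the dressing drops out of (2.2).

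Set $\alpha=\lambda+\delta\alpha$, $m^2=\nu^2+\lambda^2$, and $\int_\nu=\int d\nu/2\pi$. The Euclidean kinetic operator at frequency $\nu$ is $(\nu+i\delta\alpha)^2+\mathcal P+\alpha^2$, so the bracket in (2.2) becomes

$$W[B,\alpha]=\int_\nu{\rm Tr}\log\big[\mathcal P+m^2+2(\lambda+i\nu)\delta\alpha\big]+\frac\kappa{2\pi}\int\alpha B. \tag{2.6}$$

The Hamiltonian with multipliers has ground state energy $E_{\rm vac}$. Therefore **every state with magnetic field $B$ has energy per flavor at least $W[B,\alpha]$.**

Now take $\delta B=bY$ and $\delta\alpha=vY$, where $Y$ is a real unit-normalized harmonic of degree $\ell\ge1$, and put $L^2=\ell(\ell+1)$.

For $\ell\le2q$, the lower bound maximized over $v$ is attained to second order. To see this, note that to first order $\mathsf H$ is the projection of $(\delta\mu+\delta B-2\lambda\delta\alpha)/2\lambda$ onto the lowest level. The projection of $Y$ is nonzero precisely when $\ell\le2q$. Because $\xi>0$, the corresponding component of $f$ can be varied with either sign. It acts as a Lagrange multiplier for the linearization of (2.5). The Hessian restricted in this way equals the Hessian of $W$, since the expansion is about a stationary point.

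To expand $W$, let $G=(\mathcal P+m^2)^{-1}$ and define

$$A_\ell={\rm Tr}(GYGY),\qquad\delta G(x,x)=S\,\delta B(x),\qquad\delta\,{\rm Tr}\log(\mathcal P+m^2)=-\tfrac12Mb^2.$$

Then (2.6) gives

$$W=\Delta_q^{(0)}+\tfrac12\Big[-K_Bb^2+2\Big(\frac\kappa{2\pi}+X\Big)bv-K_\alpha v^2\Big]+\dots, \tag{2.7}$$

where

$$\begin{gathered}
K_B=\int_\nu M,\qquad X=2\lambda\int_\nu S,\qquad K_\alpha=K_E-2\Phi+4\lambda^2\Pi,\\
K_E=4\int_\nu\nu^2(A_0-A_\ell),\qquad\Pi=\int_\nu A_\ell.
\end{gathered} \tag{2.8}$$

The expression for $K_\alpha$ is $4\int_\nu(\lambda^2-\nu^2)A_\ell$, with its divergence removed using $4\int_\nu\nu^2A_0=2\Phi$. All three of its terms are positive. Maximizing (2.7) over $v$ gives

$$W=\Delta_q^{(0)}+\frac{R_\ell}{2K_\alpha}b^2+\dots,\qquad
R_\ell=\Big(\frac\kappa{2\pi}+X\Big)^2-K_BK_\alpha. \tag{2.9}$$

The saddle is thus stable if $R_\ell>0$ for all $\ell\ge1$. It is unstable if $R_\ell<0$ for some $\ell\le2q$.

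Appendix B evaluates the kernels as averages over a probability distribution. Let $n,n'$ be independent nonnegative integers with

$${\rm Prob}(n\le j)=c_j=\prod_{i>j}\frac{p_i}{p_i+m^2},$$

and define

$$a=2Q+n+n',\qquad\Lambda(a)=\prod_{i=1}^\ell\frac{a-i}{a+i},\qquad F(a)=a\,(1-\Lambda(a)).$$

Then

$$\begin{gathered}
A_\ell=\frac1{4\pi m^4}\Big\langle\frac{(n+2Q)(n'+2Q)\Lambda(a)}{a}\Big\rangle,\qquad
S=\frac{\langle(a+2Q)(1-\Lambda(a))\rangle}{4\pi m^2L^2},\\
M=\frac{L^2-\langle F(a)\rangle}{\pi L^4}.
\end{gathered} \tag{2.10}$$

#### 2.2.3 Stability for $\kappa\ge\pi/8$

Let $r=q/\lambda^2$, $\bar\kappa=\max(\kappa,\frac12)$, and $(r-1)_+=\max(r-1,0)$. Let $K_c$ be the value of $K_E$ for a conformal scalar at zero flux. Appendix C proves, for all $q>0$ and $\ell\ge1$,

$$\begin{gathered}
K_BK_c\le\frac1{256},\qquad 0<K_B\le\frac X{2\lambda},\qquad X\le\frac1{2\pi},\\
K_E-2\Phi\le K_c+\frac{q\bar\kappa}{2\pi\lambda},\qquad
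4\lambda^2\Pi K_B\le X^2\Big(1+\frac{(r-1)_+}4\Big).
\end{gathered} \tag{2.11}$$

Substituting into (2.9),

$$R_\ell\ge\frac{\kappa^2}{4\pi^2}-\frac1{256}+\frac X\pi\Big[\kappa-\frac{r\bar\kappa}4-\frac{(r-1)_+}8\Big].$$

For $\kappa\ge1/2$, (2.4) gives $r<1$, and the bracket exceeds $3\kappa/4$. For $\pi/8\le\kappa<1/2$, it gives $r<9/8$, and the bracket exceeds $\kappa-5/32>\kappa/2$. Hence

$$R_\ell\ge\frac{\kappa^2}{4\pi^2}-\frac1{256}+\frac{\kappa X}{2\pi}>0\qquad(\kappa\ge\pi/8), \tag{2.12}$$

which establishes (1.1).

#### 2.2.4 Instability for $\kappa<\pi/8$

For $0\le\kappa<\pi/8$, Appendix C proves bounds in the opposite direction:

$$16X\le\frac{4\lambda}L+\frac{16q}{\pi L^2},\qquad
16\ell K_B\ge1-\frac2\ell-\frac{15q}{\ell^2},\qquad
\frac{16K_\alpha}\ell\ge1-\frac{4\sqrt q}{\pi\ell}. \tag{2.13}$$

Since $\lambda<\lambda_1$, all the corrections vanish as $\ell/\sqrt q\to\infty$. For each $0<\kappa<\pi/8$ there is therefore a constant $C(\kappa)$ such that every channel with $C\sqrt q\le\ell\le2q$ is unstable.

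For an explicit statement, take $\ell=2q$, so that $\lambda/L\le1/(2\sqrt q)$. The hypothesis of (1.2) forces $q\ge15$. Then (2.13) gives

$$\begin{aligned}
16\big(\sqrt{K_BK_\alpha}-X\big)&\ge\sqrt{\Big(1-\frac5q\Big)\Big(1-\frac2{\pi\sqrt q}\Big)}-\frac2{\sqrt q}-\frac4{\pi q}\\
&\ge\Big(1-\frac3q\Big)\Big(1-\frac{0.35}{\sqrt q}\Big)-\frac2{\sqrt q}-\frac4{\pi q}\ \ge\ 1-\frac{3.5}{\sqrt q}.
\end{aligned}$$

The same hypothesis reads $16\,\kappa/2\pi\le1-12/(\pi\sqrt q)$, and $12/\pi>3.5$. Thus $R_{2q}<0$. A small deformation in this channel has $E(B,f)<\Delta_q^{(0)}$, which establishes (1.2).

### 2.3 $\mathcal N=1$ SQED$_3$

For $\kappa>1/2$, the saddle of [2] has $\mu=0$, $\lambda=\lambda_1$, filled fermion zero modes, and $\xi=2q(\kappa-\frac12)/d>0$. The gaugino does not contribute at order $N$, and the only multiplier is $\alpha$.

For $\ell\le2q$, varying $f$ again imposes (2.5), which now reads $\alpha=\sqrt{B+1/4}$. Thus $v=b/2\lambda$, and $\int\alpha$ changes by $-b^2/8\lambda^3$ at second order. The coefficient $R'$ of $b^2/2$ in the energy has three parts.

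**Scalars.** By (2.7), (2.8), and $\Pi\ge X/2\lambda$ from (C.4), they contribute

$$-K_B+\frac X\lambda-\frac{K_\alpha}{4\lambda^2}-\frac\Phi{2\lambda^2}
=-K_B+\frac X\lambda-\Pi-\frac{K_E}{4\lambda^2}\le\frac X{2\lambda}-\frac{K_E}{4\lambda^2}.$$

**Chern-Simons term.** Together with the uniform charge density $q/4\pi$ of the filled zero modes, it contributes

$$\frac\kappa{2\pi\lambda}-\frac{(\kappa-\frac12)q}{8\pi\lambda^3}\le\frac\kappa{2\pi\lambda}.$$

**Remaining fermion terms.** The chemical potential $\lambda_1$ lies in the gap between the zero modes and the next level, at $\sqrt{2q+1}$. The $v^2$ term is then negative by second-order perturbation theory. The $bv$ term is negative because the charge density is half the zero-mode density, whose response to $\delta B$ is $\lim_{m\to0}m^2S>0$. The $b^2$ term is $\int_\nu M$ with $Q$ replaced by $q$ and $m=|\nu|$. By (2.10) and (C.3), it is at most

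$$\int_\nu\min\Big(\frac1{\pi L^2},\frac1{2\pi\nu^2}\Big)=\frac{\sqrt2}{\pi^2L}<\frac1{6L}.$$

Adding the three parts,

$$4\lambda^2R'\le\frac{2\lambda^2}{3L}+2\lambda X+\frac{2\kappa\lambda}\pi-K_E.$$

Take $\ell=2q$ and $q\ge144\kappa^2>36$. The first two terms sum to less than $1$ by (C.9). Also $K_E\ge q/8-\sqrt q/2\pi$ by (C.5) and (C.6). Therefore

$$4\lambda^2R'\le1+\frac{2\kappa\lambda}\pi+\frac{\sqrt q}{2\pi}-\frac q8\le(0.028+0.054+0.027-0.125)\,q<0,$$

which establishes (1.3).

## 3 Microstates and energy splitting

The splitting coefficient $C_{q,\ell}$ of [2,7] is, up to a positive normalization, the coefficient of the squared spin-$\ell$ component of $f$ after $B$, $\mu$ and $\alpha$ are eliminated. When $R_\ell>0$, the quadratic form in $(\delta f,b)$ is positive definite. Thus (2.12) implies

$$C_{q,\ell}>0\qquad\text{for all }q,\quad 1\le\ell\le2q,\quad|\kappa|\ge\pi/8.$$

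This covers, at every charge, the values $|\kappa|=1,\frac43,\frac32,2$ used in the duality tests of [7]. It also rules out the negative coefficient at $q=1/2$, $\kappa=1$ reported in [5,6], before the sign correction of [7].

At small $\kappa$ and fixed $q$ we can give the leading correction to the formula of [2]. For this purpose only, we assume that the $k=0$ ground state is the spherical saddle of [3,4] and that its second variation is positive.

Let $\varphi_i$ be an orthonormal basis of the lowest level. The dressing contributes

$$\eta(x)=\frac1{2\lambda}\sum_{ij}f_{ij}\,\varphi_i(x)\bar\varphi_j(x)=O(\kappa)$$

to $|\phi|^2$. In one harmonic, let $u$ be the amplitude of $\delta\mu+\delta B$. The order $\kappa^2$ energy is

$$\tfrac12\Big[-\Pi u^2+\frac X\lambda ub-K_Bb^2-K_Ev^2\Big]+\eta\,(u-2\lambda v),$$

with all kernels evaluated at $\kappa=0$, where $\Phi=0$. The assumed positivity means $X^2>4\lambda^2\Pi K_B$. Eliminating $u,v,b$ gives

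$$\lim_{N\to\infty}\frac{\Delta_q}N=\Delta_q^{(0)}+\frac12\min_{f\ge0,\ {\rm tr}f=2q\kappa}\ \sum_{\ell=1}^{2q}U_\ell\,\|\eta_\ell\|^2+O(\kappa^3), \tag{3.1}$$

where $\eta_\ell$ is the degree-$\ell$ part of $\eta$ and

$$U_\ell=\frac{4\lambda^2R_\ell}{K_E\,(X^2-4\lambda^2\Pi K_B)}.$$

For $q\ge15$, Section 2.2.4 gives $U_{2q}<0$. Consider

$$f=\xi\big(\mathbf 1+|q\rangle\langle-q|+|{-q}\rangle\langle q|\big),$$

where the states are labeled by their azimuthal angular momentum. This $f$ excites only $\ell=2q$, and (3.1) gives

$$\lim_{N\to\infty}\frac{\Delta_q}N\le\Delta_q^{(0)}-\frac{|U_{2q}|\,q^2\,[(2q)!]^2}{4\pi\lambda^2\,(4q+1)!}\,\kappa^2+O(\kappa^3).$$

The rows of the flavor Young diagram have lengths $N$ times the eigenvalues of $f$. This lower state therefore has rows $N\xi\,(2,1,\dots,1,0)$, whereas the spherical saddle describes nearly rectangular diagrams.

## 4 Conclusion and future directions

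For $\kappa\neq0$, the spherical monopole saddle of scalar QED$_3$ is stable at all charges exactly when $|\kappa|\ge\pi/8$. Below this threshold, and for every $|\kappa|>1/2$ in $\mathcal N=1$ SQED$_3$, the formula of [2] overestimates the lowest dimension at large enough charge.

We have not found the true minimum in the unstable region, beyond the reduction (3.1). The constants $3/2$ and $144$ are not optimized. The exact criterion (2.9), with the kernels (2.10), can be used to locate the first unstable charge.

In scalar QED$_3$ the unstable band starts at $\ell\sim\sqrt q$, a wavelength comparable to the magnetic length. We therefore expect a spatially modulated ground state at large charge, with a smaller coefficient of $q^{3/2}$, but we have not constructed it. Global minimality for $|\kappa|\ge\pi/8$ and the stability problem in $\mathcal N=2$ SQED$_3$ also remain open.

## A The saddle point equation

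For $\lambda\le Q$, the summand of $\Phi$ is a nonnegative, decreasing, convex function of $n$. Its integral from $n$ to infinity is $n+Q-\epsilon_n$. The trapezoid rule on $n\ge0$ and the midpoint rule on $n\ge1$ give

$$\frac Q{2\lambda}-\lambda\le4\pi\Phi(\lambda)\le\frac Q\lambda-\sqrt{\lambda^2+Q+\tfrac14}. \tag{A.1}$$

Since $\Phi$ is decreasing, the solution $\lambda$ of (2.3) increases with $\kappa$. It equals $Q$ at $\kappa=Q\ge1$. For $\kappa\le1$, the left inequality in (A.1) thus gives $\lambda^2\ge Q/2+q\kappa$. Together with monotonicity, this proves the first two statements of (2.4).

At $\lambda=\lambda_1$, use (A.1) and $(q+\frac14)(2q+1)\ge(\sqrt2q+\frac12)^2$ to obtain

$$(\sqrt2-1)\,q\le-4\pi\lambda_1\Phi(\lambda_1)\le q/2. \tag{A.2}$$

Because $\sqrt2-1>\pi/8$, the last statement of (2.4) follows.

## B Derivation of the kernels

Let $\tilde G=(\mathcal D\mathcal D^\dagger+m^2)^{-1}$. Denote by $g$, $\tilde g$ and $h$ the moduli of the kernels of $G$, $\tilde G$ and $\mathcal DG$ at angular separation $\gamma$. Use $z=\cos^2(\gamma/2)$, so that $d\Omega=4\pi\,dz$. We write $P_\ell$ for $P_\ell(2z-1)$ and put $\vartheta=z\partial_z$.

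### B.1 Green's functions

On radial functions,

$$\mathcal P=-\partial_zz(1-z)\partial_z+\frac{q^2(1-z)}{z}-q,\qquad
\mathcal Pz^{q+n}=p_nz^{q+n}-n(n+2q)z^{q+n-1}.$$

The probabilities $w_n=c_n-c_{n-1}$, with $c_{-1}=0$, obey

$$p_{n+1}w_{n+1}=(p_n+m^2)w_n=m^2c_n.$$

Set $y=\sum_nw_nz^{Q+n}$. Matching powers of $z$ gives

$$g=\frac{(\vartheta+Q)y}{4\pi m^2\sqrt z},\qquad
\tilde g=\frac{(\vartheta-Q)y}{4\pi m^2\sqrt z},\qquad
h=\sqrt{\frac{1-z}z}\,(\vartheta-q)g=\frac y{4\pi\sqrt{1-z}}. \tag{B.1}$$

For $\tilde g$, the radial operator is the one above with $q\to-(q+1)$. The normalization $g,\tilde g\simeq-\log(1-z)/4\pi$ near $z=1$ follows from $c_n\to1$.

The recursion also gives $\vartheta^2y=\big(Q^2+m^2z/(1-z)\big)y$. Consequently,

$$m^2g^2+h^2=\frac{\partial_z[y(\vartheta+Q)y]}{16\pi^2m^2},\qquad
m^2\tilde g^2+h^2=\frac{\partial_z[y(\vartheta-Q)y]}{16\pi^2m^2}. \tag{B.2}$$

We will use

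$$y^2=\langle z^a\rangle,\qquad y(\vartheta\pm Q)y=\langle(\tfrac a2\pm Q)z^a\rangle,\qquad
a\int_0^1z^{a-1}P_\ell\,dz=\Lambda(a). \tag{B.3}$$

Inserting (B.1) into $A_\ell=\int d\Omega\,g^2P_\ell$ gives the first formula in (2.10).

### B.2 Magnetic response

As in the Schwinger model, a change $\delta B=-\nabla^2\theta$ is implemented by $\mathcal D\to e^\theta\mathcal De^{-\theta}$. Thus

$$\delta\mathcal P=-\{\theta,\mathcal P\}+2\mathcal D^\dagger\theta\mathcal D.$$

Using $\delta G=-G\,\delta\mathcal P\,G$ and $G=m^2G^2+G\mathcal D^\dagger\mathcal DG$, we find

$$\delta G(x,x)=2\int dx'\,(m^2g^2+h^2)\,[\theta(x)-\theta(x')].$$

For $\theta=bY/L^2$ this gives $S=S_g+S_h$, where

$$S_g=\frac{2m^2}{L^2}\int d\Omega\,g^2(1-P_\ell),\qquad
S_h=\frac2{L^2}\int d\Omega\,h^2(1-P_\ell). \tag{B.4}$$

Equations (B.2) and (B.3) now give the formula for $S$ in (2.10). In the same way, $\delta\tilde G(x,x)=-\tilde S\,\delta B$, with

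$$\tilde S=\frac{\langle(a-2Q)(1-\Lambda)\rangle}{4\pi m^2L^2}.$$

Finally, with a Pauli-Villars regulator,

$$\delta\,{\rm Tr}\log(\mathcal P+m^2)=2\int\delta\theta\,\Big[m^2(G-\tilde G)(x,x)-\frac{B+1/2}{2\pi}\Big].$$

The last term is the index density, which is the large mass limit of the first. Varying again gives $L^2M=1/\pi-2m^2(S+\tilde S)$, which is the last formula in (2.10). The formulas for $S$ and $M$ hold for every $Q\in\frac12\mathbb Z_{\ge0}$, with $F(0)=0$.

## C Bounds on the kernels

### C.1 Inequalities at fixed frequency

For integer $a\ge1$, the function $\Lambda(a)$ is nonnegative and nondecreasing, and it vanishes for $a\le\ell$. It satisfies

$$\frac{2a-L^2}{2a+L^2}\le\Lambda(a)\le\frac{a-1}{a-1+L^2}. \tag{C.1}$$

For $a>\ell$, the upper bound follows from $\prod_i\big(1+\frac{2i}{a-i}\big)\ge1+\frac{L^2}{a-1}$. The lower bound is trivial if $2a\le L^2$. Otherwise it follows by iterating

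$$\frac{(1-s)(1-t)}{(1+s)(1+t)}\ge\frac{1-s-t}{1+s+t}.$$

The product formula also gives

$$\Lambda(a)-\Lambda(a-1)=\frac{L^2\Lambda(a)}{a(a-1)}\ \ (a\ge2),\qquad
F(a)-F(a-1)=1-\Lambda(a)\Big(1+\frac{L^2}a\Big). \tag{C.2}$$

By (C.1), $F$ increases to the limit $L^2$. Hence $M>0$. Since $a\ge2Q$, we also have $S\le1/(2\pi m^2)$.

From (2.10), (B.1) and (B.4),

$$2\pi L^2M=\Big\langle\sum_{j>a}\frac{2[F(j)-F(j-1)]}{L^2}\Big\rangle,\qquad
2\pi L^2S_h=\Big\langle\sum_{j>a}\frac{1-\Lambda(j)}j\Big\rangle.$$

By (C.2), the statement that each term on the left is at most the corresponding term on the right is exactly the lower bound in (C.1). Thus

$$0<M\le S_h\le S\le\frac1{2\pi m^2}. \tag{C.3}$$

Integrating over $\nu$ gives $0<K_B\le X/2\lambda$ and $X\le1/2\pi$.

Next take $q>0$ and expand $g^2=\sum_{a\ge2}\gamma_az^{a-1}$, where $\gamma_a\ge0$. The first identity in (B.2) can be written as

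$$2(m^2g^2+h^2)=\partial_z[(1-z)(\vartheta-2q)g^2].$$

Integrate by parts in (B.4), and use Legendre's equation and (C.2). This gives

$$A_\ell-S=8\pi q\sum_a\frac{\gamma_a\Lambda(a)}{a(a-1)},\qquad
S_g=\frac{8\pi m^2}{L^2}\sum_a\frac{\gamma_a(1-\Lambda(a))}a.$$

The upper bound in (C.1) therefore implies

$$0\le A_\ell-S\le\frac q{m^2}S_g. \tag{C.4}$$

At $q=0$ the same integration by parts gives $S=A_\ell$.

Put $I_g=\int_\nu S_g$ and $I_h=\int_\nu S_h$. Then $X=2\lambda(I_g+I_h)$, $K_B\le I_h$, and $\Pi\le I_h+(1+r)I_g$. It follows that

$$\Pi K_B\le(I_g+I_h)^2+(r-1)_+I_gI_h.$$

Since $4I_gI_h\le(I_g+I_h)^2$, this proves the last bound in (2.11).

### C.2 Comparison with zero flux

We use the known static kernels of conformal matter at zero flux [4,5,12]. Define

$$D_\ell=\Big[\frac{\Gamma(\frac{\ell+1}2)}{4\Gamma(\frac\ell2+1)}\Big]^2.$$

A conformal complex scalar has $\Pi=D_\ell$ and $K_E=K_c=L^2D_\ell/2$. For both a conformal complex scalar and a massless two-component fermion, the magnetic energy is $\frac12b^2\,\ell^2D_{\ell-1}/(2L^2)$.

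The sequence $D_\ell$ is decreasing and log-convex, because $\sqrt{D_\ell}\propto\int_0^{\pi/2}\sin^\ell t\,dt$. It obeys $D_\ell D_{\ell-1}=1/(64\ell^2)$. Therefore

$$\frac1{8(\ell+1)}\le D_\ell\le\frac1{8L},\qquad K_c\ge\frac\ell{16},\qquad
\frac{\ell^2D_{\ell-1}}{2L^2}=\frac1{256K_c}. \tag{C.5}$$

For $\beta\in Q+\mathbb Z_{\ge0}$,

$${\rm Prob}(Q+n\le\beta)=\prod_{\beta'=\beta+1,\beta+2,\dots}\frac{\beta'^2-Q^2}{\beta'^2-Q^2+m^2}.$$

Each factor increases if we lower $m$, or lower $Q$ by an integer. Either change therefore makes $a$ stochastically smaller. Since $F$ is increasing, either change increases $M$.

- If $Q$ is an integer, lower it to $0$ and set $m=|\nu|$. Then $\int_\nu{\rm Tr}\log(\mathcal P+m^2)$ is minus the vacuum energy of a massless fermion at zero flux. Hence $K_B\le1/(256K_c)$.
- If $Q$ is a half-integer, lower it to $1/2$ and set $m^2=m_c^2\equiv\nu^2+\frac14$, which is allowed because $\lambda\ge1/2$. This is a conformal scalar with the extra potential $-\delta B$. Its kernel is $K_B^0=D_\ell-1/(256K_c)$, and $K_B^0K_c=L^2D_\ell^2/2-1/256\le1/256$.

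This proves the first bound in (2.11).

### C.3 The kernel $K_\alpha$

The function $g$ is the Green's function of

$$-\nabla^2+q^2\tan^2(\gamma/2)+\nu^2+\tfrac14+\mu.$$

For $\lambda\ge\lambda_1$, the maximum principle gives $g\le g_c$, where $g_c$ is the Green's function at $q=\mu=0$. Since $K_E=4\int_\nu\nu^2\int d\Omega\,g^2(1-P_\ell)$, we have $K_E\le K_c$ in this range.

At $\lambda=\lambda_1$, use $0\le1-P_\ell\le2$ and $4\int_\nu\nu^2\int d\Omega\,(g_c^2-g^2)=-2\Phi$. With (A.2), this gives

$$0\le K_c-K_E(\lambda_1)\le-4\Phi(\lambda_1)\le\frac q{2\pi\lambda_1}. \tag{C.6}$$

Let $K_0=K_E-2\Phi$. Equation (C.6), and an integration by parts in $\nu$ at fixed $q$, give respectively

$$|K_0(\lambda_1)-K_c|\le\frac q{4\pi\lambda_1},\qquad\frac{\partial K_0}{\partial\lambda^2}=2\Pi>0. \tag{C.7}$$

If $\lambda\ge\lambda_1$, then $K_0\le K_c+q\kappa/2\pi\lambda$ by (2.3). If $\lambda<\lambda_1$, then $K_0\le K_c+q/4\pi\lambda$ by (C.7). This proves the remaining bound in (2.11).

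For the lower bound, take $\kappa<\pi/8$, so that $\lambda_1^2/2<\lambda^2<\lambda_1^2$. The spectral sum for $A_\ell$ shows that $A_\ell$ decreases with $m$, so $\Pi$ decreases with $\lambda$. Integrating (C.7),

$$K_\alpha\ge K_0(\lambda_1)+\big[4\lambda^2-2(\lambda_1^2-\lambda^2)\big]\Pi\ge\frac\ell{16}-\frac{\sqrt q}{4\pi}.$$

This is the last bound in (2.13).

### C.4 Short-distance bounds on $X$ and $K_B$

Let $a_0$ and $A^0(m)$ denote $a$ and $A_\ell$ at $q=0$. Define $T(m)=\langle1-\Lambda(a_0)\rangle$, which lies in $[0,1]$ and decreases with $m$. Since $S=A_\ell$ at $q=0$,

$$\langle F(a_0)\rangle=4\pi m^2L^2A^0(m)-T(m).$$

Because $p_n\ge n(n+1)$, the variable $a$ is stochastically smaller than $a_0+2q$. Moreover, $F(a_0+2q)\le F(a_0)+2q(1-\Lambda(a_0))$. Therefore

$$\langle F(a)\rangle\le4\pi m^2L^2A^0(m)+(2q-1)T(m). \tag{C.8}$$

Insert this into (2.10) and use $A^0(m)\le A^0(m_c)$. The result is $S\le A^0(m_c)+q/(\pi m^2L^2)$. For any $\lambda\ge1/2$, it follows that

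$$X\le2\lambda D_\ell+\frac q{\pi L^2}\le\frac\lambda{4L}+\frac q{\pi L^2}. \tag{C.9}$$

This is the first bound in (2.13).

Next subtract $\langle F(a_0)\rangle$ at mass $m_c$ from (C.8). The difference is at most $4\pi L^2(\lambda^2-\frac14)A^0(m_c)+2qT(m_c)$. Hence

$$K_B\ge K_B^0-\frac{4(\lambda^2-\frac14)D_\ell}{L^2}-\frac{2q}{\pi L^4}\int_\nu T(m_c). \tag{C.10}$$

To bound $T$, note that at $q=0$ we have $c_j\le\big(1+m^2/(j+1)\big)^{-1}$. Thus ${\rm Prob}(a_0\le\beta)\le\beta^2/(\beta+m^2)^2$, and

$$\Big\langle\frac1{a_0}\Big\rangle=\int_0^\infty{\rm Prob}(a_0\le\beta)\frac{d\beta}{\beta^2}\le\frac1{m^2}.$$

By (C.1), $1-\Lambda(a)\le L^2/a$. Therefore $T(m_c)\le\min(1,L^2/\nu^2)$ and $\int_\nu T(m_c)\le2L/\pi$.

Finally, (C.5) gives $K_B^0\ge(\ell-1)/[16\ell(\ell+1)]$. For $\lambda\le\lambda_1$, (C.10) becomes

$$K_B\ge\frac{\ell-1}{16\ell(\ell+1)}-\Big(\frac12+\frac4{\pi^2}\Big)\frac q{L^3},$$

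which implies the middle bound in (2.13).
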